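\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}
\newcommand{\G}{\Gamma}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\abs}[1]{\left| #1 \right|}

\begin{document}

\title{Sigma invariants for Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F36 (primary), 20F55, 20J05, 57M07 (secondary)}

\begin{abstract}
The Bieri--Neumann--Strebel--Renz invariants of an Artin group govern the
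finiteness properties of the kernels of its characters. We compute the
homological invariants in all degrees, for every Artin group whose graph has no
edge labelled $4$. Above degree one, this uses the asphericity of the Salvetti
complex. In particular, the $\Sigma^1$-conjecture and the homological
$\Sigma^2$-conjecture hold for all these groups. We also show that the
homotopical $\Sigma^2$-conjecture is false, already for a graph with labels $2$
and $6$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{Artin groups and their characters}

Let $\G=(\V,\E)$ be a finite simple graph in which each edge $\{u,v\}$ carries an
integer label $m_{uv}\ge 2$. The Artin group $A=A_\G$ is generated by $\V$,
subject to a relation $uvu\cdots=vuv\cdots$ for each edge, with $m_{uv}$ letters
on either side. Adding the relations $v^2=1$ gives the Coxeter group $W$. A set
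$\sigma\subset\V$ is \emph{spherical} if the subgroup $W_\sigma$ it generates is
finite.

The invariants $\Sigma^n(A)$ and $\Sigma^n(A,R)$ of \cite{BNS}, \cite{BR},
\cite{Re} are sets of non-zero characters $\chi\colon A\to\R$, taken up to
positive scaling. Throughout, $R$ is either $\Z$ or a field. A subgroup
containing the derived group $A'$ is of type $F_n$, respectively $FP_n$, exactly
when all non-zero characters vanishing on it lie in $\Sigma^n(A)$, respectively
$\Sigma^n(A,\Z)$. In degree one, $\Sigma^1(A)=\Sigma^1(A,R)$.

When all labels equal $2$, these invariants were found by Meier, Meinert and
VanWyk \cite{MMV1}, extending the theorem of Bestvina and Brady \cite{BB}. The
problem of computing them for other Artin groups goes back to \cite{Me} and
\cite{MMV2}.

\subsection{The link condition}

Fix a character $\chi\ne 0$. A vertex $v$ is \emph{dead} if $\chi(v)=0$, and
\emph{living} otherwise. An edge $\{u,v\}$ is \emph{dead} if its label is even
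and at least $4$, and $\chi(u)=-\chi(v)\neq 0$. The \emph{core} $d(\sigma)$ of a
spherical set $\sigma$ is the union of the dead vertices and dead edges that it
contains. A spherical set $T$, possibly empty, is \emph{dead} if $d(T)=T$. Its
\emph{living link} is the simplicial complex
\[
L_T=\{\tau\subset \V\setminus T \mid T\cup\tau \text{ is spherical and }
d(T\cup\tau)=T\}.
\]
The $1$-skeleton of $L_\emptyset$ is known as the \emph{living subgraph}. We say
that $\chi$ satisfies the \emph{$n$-link condition} over $R$ if
\[
\widetilde H_j(L_T,R)=0\quad\text{for every dead set $T$ and }
-1\le j\le n-\abs{T}-1 .
\]
For $n=1$, this says that the living subgraph is connected and \emph{dominant},
that is, every dead vertex has a living neighbour.

Call $\chi$ \emph{admissible} if, whenever $\sigma$ has Coxeter type $B_k$ with
$k\ge2$ and $\chi$ vanishes on the centre of $A_\sigma$, it vanishes on all of
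$A_\sigma$. If $\G$ has no label $4$, every character is admissible.

For admissible characters, the condition above is the strong $n$-link condition
of \cite{BCM} and \cite{EM}; see Remark \ref{rem:strong}. Escart\'in-Ferrer and
Mart\'inez-P\'erez \cite{EM} proved that the latter condition implies
$\chi\in\Sigma^n(A,\Z)$ when the Salvetti complex is aspherical, and left the
converse open. In degree one, the converse is the \emph{$\Sigma^1$-conjecture} of
Almeida and Kochloukova \cite{AK}, \cite{Al}. In degree two, it is the
\emph{homological $\Sigma^2$-conjecture} of Escart\'in-Ferrer \cite{Es}.

The known cases restrict either the shape of $\G$ or the arithmetic of its
labels. For instance, the $\Sigma^1$-conjecture holds for graphs of circuit rank
at most two \cite{AK}, \cite{Al}, for even graphs in which every closed reduced
path with labels greater than $2$ has odd length \cite{Ko}, and for balanced
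graphs \cite{Es}. It also holds when a single prime divides $m_{uv}/2$ for all
even labels $m_{uv}>2$, see \cite{EM}. The $\Sigma^2$-conjecture holds for
coherent and for $2$-dimensional Artin groups \cite{Es}. In arbitrary degree, the
converse is proved in \cite{EM} for discrete characters that kill the centre of
no non-trivial spherical subgroup $A_\sigma$, and in two further cases, both of
which require a common prime as above.

\subsection{Homological invariants}

Our main result needs no assumption on the shape of the graph, and no common
prime.

\begin{theorem}
\label{thm:main}
Let $A$ be an Artin group, $\chi$ an admissible character, and $n\ge 1$. If
$n\ge2$, suppose the Salvetti complex of $A$ is aspherical. Then
$\chi\in\Sigma^n(A,R)$ if and only if $\chi$ satisfies the $n$-link condition
over $R$.
\end{theorem}

The asphericity hypothesis is the $K(\pi,1)$ conjecture. It is classical for
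groups of FC type and for $2$-dimensional groups \cite{CD}, and the recent
preprint \cite{OAI} proves it for all Artin groups. We keep it in the statement
to make the dependence visible.

\begin{corollary}
\label{cor:main}
Suppose no edge of $\G$ is labelled $4$.
\begin{enumerate}
\item\label{c1} A character lies in $\Sigma^1(A)$ if and only if its living
subgraph is connected and dominant.
\item\label{c2} If the Salvetti complex is aspherical, the $n$-link condition
describes $\Sigma^n(A,R)$ for every $n$. In particular, the homological
$\Sigma^2$-conjecture holds for $A$, and the kernel of a non-zero character
$A\to\Z$ is of type $FP_n$ if and only if the character satisfies the $n$-link
condition over $\Z$.
\end{enumerate}
\end{corollary}

We make no claim about characters that are not admissible. Some of the results
cited above do allow dead edges labelled $4$, and those cases are not contained
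in Theorem \ref{thm:main}.

\subsection{A left ideal in the Coxeter group ring}

The method comes from the work of Papadima and Suciu on Bestvina--Brady groups
\cite[\S3 and \S7]{PS}. They observed that, after the change of rings given by
the length character, the differential of the right-angled Salvetti complex is a
scalar multiple of the simplicial differential of the flag complex. The homology
of the kernel can then be read off from simplicial cycles and boundaries.

We show that a non-commutative form of this factorization holds on each layer of
the Salvetti complex, filtered by cores. Filtrations of this kind already appear
in \cite{EM}. The difficulty is that a class in one layer may be killed by a
higher layer. To rule this out, we need a vector annihilated by the coefficients
of all the dead edges at once. Abelian coefficients cannot always supply one;
compare the examples in \cite{Ko}. The next theorem does.

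Call an edge $e=\{u,v\}$ \emph{long} if its label is an even number $2m\ge 6$,
and put
\[
N_e=1+uv+\cdots+(uv)^{m-1}\in\Z W.
\]
Exchanging $u$ and $v$ only multiplies $N_e$ by a power of $uv$.

\begin{theorem}
\label{thm:ideal}
Let $W$ be a Coxeter group of finite rank, and let $I\subset\Z W$ be the left
ideal generated by the elements $N_e$, for all long edges $e$. There is an
additive map $F\colon\Z W\to\Z$ such that $F(I)=0$ and $F(1)=1$.
\end{theorem}

\subsection{Finite presentability}

The \emph{homotopical $\Sigma^2$-conjecture} of \cite{Es} predicts, for
admissible characters, that $\chi\in\Sigma^2(A)$ exactly when the $2$-link
condition holds and $L_\emptyset$ is simply connected. This is what happens in
the right-angled case. In contrast with Corollary \ref{cor:main}, a single edge
labelled $6$ is enough to defeat it.

\begin{theorem}
\label{thm:fp}
There exist an Artin group $A$ of FC type, with one label equal to $6$ and all
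others equal to $2$, and a character $\chi\colon A\to\Z$ without dead vertices,
such that $\pi_1(L_\emptyset)$ is the alternating group of degree $5$, yet
$\chi\in\Sigma^2(A)$ and $\ker\chi$ is finitely presented.
\end{theorem}

This also answers negatively the question, left open in \cite[\S2.4]{Es}, of
whether that conjecture holds for even Artin groups with a common prime.

\subsection{Organization of the paper}

Section \ref{sect:salvetti} identifies the layers of the Salvetti complex.
Section \ref{sect:roots} contains an estimate on root systems, from which
Theorem \ref{thm:ideal} is deduced in Section \ref{sect:ideal}. Theorem
\ref{thm:main} and its consequences are proved in Section \ref{sect:homological}.
Section \ref{sect:fp}, which can be read independently, is devoted to Theorem
\ref{thm:fp}.

\section{The Salvetti complex}
\label{sect:salvetti}

\subsection{Boundary maps}

For standard facts on Coxeter groups, we refer to \cite{Hu}. Let $\ell$ be the
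length function on $W$, and let $a_w\in A$ be the element spelled by a reduced
word for $w\in W$. For spherical sets $\tau\subset\sigma$, define
\[
P_{\sigma/\tau}=\sum_w(-1)^{\ell(w)}a_w\in\Z A,
\]
where $w$ runs over the shortest representatives of the cosets $wW_\tau$ in
$W_\sigma$. Write $P_\sigma=P_{\sigma/\emptyset}$. Since lengths add in parabolic
decompositions,
\begin{equation}
\label{eq:mult}
P_{\sigma/T}=P_{\sigma/\tau}\,P_{\tau/T}
\qquad\text{for } T\subset\tau\subset\sigma .
\end{equation}
Moreover, $P_{\sigma/\tau}$ is the product of the elements
$P_{\omega/\omega\cap\tau}$, over the irreducible components $\omega$ of
$\sigma$. For a vertex $v$, and for an edge $e=\{u,v\}$ labelled $2m$, we have
\begin{equation}
\label{eq:edge}
P_v=1-v,\qquad P_e=(1-u)\big(1+vu+\cdots+(vu)^{m-1}\big)(1-v).
\end{equation}

The Salvetti complex has fundamental group $A$, and one cell $c_\sigma$ of
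dimension $\abs{\sigma}$ for each spherical set $\sigma$. The chain complex
$C_\bullet$ of its universal cover consists of free left $\Z A$-modules, with
\begin{equation}
\label{eq:boundary}
\partial c_\sigma=\sum_{v\in\sigma}[\sigma:\sigma\setminus v]\,
P_{\sigma/\sigma\setminus v}\,c_{\sigma\setminus v},
\end{equation}
where the signs are the incidence numbers of oriented simplices; see \cite{Sa},
\cite[\S7]{DL}.

\subsection{Novikov coefficients}

Let $\Lambda$ be the ring of formal sums $\sum_{g\in A}\lambda_g g$, with
$\lambda_g\in R$, that have only finitely many non-zero terms with $\chi(g)\le r$,
for each real $r$. We use the criterion of Sikorav, in the form given in
\cite{Bi}, \cite{Fi}: if $A$ is of type $FP_n$, then
\begin{equation}
\label{eq:sikorav}
\chi\in\Sigma^n(A,R)\iff H_i(A,\Lambda)=0\ \text{ for all } i\le n .
\end{equation}
Sign conventions play no role, since inverting all generators is an automorphism
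of $A$. Put $\widehat C_\bullet=\Lambda\otimes_{\Z A}C_\bullet$. This complex
computes $H_i(A,\Lambda)$ for $i\le1$, and for all $i$ when the Salvetti complex
is aspherical.

For the rest of this section, $\chi$ is admissible. Every dead edge is then long.
By the classification of finite Coxeter groups, \emph{a dead edge is therefore an
irreducible component of every spherical set that contains it}.

\begin{lemma}
\label{lem:unit}
If $\sigma$ is a spherical set with core $T$, then $P_{\sigma/T}$ is a unit in
$\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is irreducible and is not a dead edge. Then $T$ is
the set of dead vertices of $\sigma$. By the geometric series, it suffices to
show that $\chi$ attains its minimum on just one term of $P_{\sigma/T}$.

If $\chi\ge0$ on $\sigma$, then $\chi(a_w)$ is minimal precisely for $w\in W_T$.
If $\chi\le0$ on $\sigma$, let $w_0$ be the longest element of $W_\sigma$. From
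$a_{w_0}=a_w a_{w^{-1}w_0}$ we see that $\chi(a_w)$ is minimal precisely for
$w\in w_0W_T$. In both cases, a single coset is involved.

If $\chi$ takes both signs on $\sigma$, then $\sigma$ has type $I_2(2m)$, $B_k$
or $F_4$, and $T=\emptyset$. Let $q$ and $Q$ be the values of $t^{\chi(v)}$ on
the two conjugacy classes of generators, with $Q$ attached to the special end
vertex in type $B_k$. By \cite{Mac}, the sum $\sum_{w\in W_\sigma}t^{\chi(a_w)}$
equals, respectively,
\begin{gather*}
(1+q)(1+Q)\sum_{i=0}^{m-1}(qQ)^i,\qquad
\prod_{i=0}^{k-1}(1+q+\cdots+q^i)(1+q^iQ),\\
(1+q)(1+q+q^2)(1+Q)(1+Q+Q^2)(1+q^2Q)(1+qQ^2)\prod_{i=1}^3(1+q^iQ^i).
\end{gather*}
A subset of type $B_{i+1}$ has its centre killed by $\chi$ exactly when
$q^iQ=1$. Since $\chi$ is admissible and $\sigma$ is not a dead edge, each factor
above is a sum of distinct powers of $t$. Hence the lowest power of $t$ in the
product has coefficient $1$.
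\end{proof}

\subsection{The filtration by cores}

Let $\F_p\subset\widehat C_\bullet$ be the $\Lambda$-span of the cells $c_\sigma$
with $\abs{d(\sigma)}\le p$. Since $d$ preserves inclusions, $\F_p$ is a
subcomplex. For a dead set $T$ and an oriented simplex $\tau\in L_T$, possibly
empty, put
\[
b_{T,\tau}=P_{T\cup\tau/T}^{-1}\;c_{T\cup\tau}.
\]
Here $T\cup\tau$ is oriented by listing $\tau$ first, and then $T$ in a fixed
order. By Lemma \ref{lem:unit}, these elements form a basis of
$\widehat C_\bullet$.

\begin{prop}
\label{prop:layers}
The assignment $b_{T,\tau}\mapsto 1\otimes\tau$ is an isomorphism of complexes
\[
\F_p/\F_{p-1}\cong\bigoplus_{T\text{ dead},\ \abs{T}=p}
\Lambda\otimes_R\widetilde C_{\bullet-p-1}(L_T,R).
\]
If the $n$-link condition holds over $R$, then $H_i(\F_p)=0$ for all $p$ and all
$i\le n$.
\end{prop}

\begin{proof}
Let $\sigma=T\cup\tau$. Removing a vertex of $T$ makes the core smaller, whereas
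removing a vertex $v\in\tau$ leaves it unchanged. In the latter case,
\eqref{eq:mult} gives
$P_{\sigma/T}^{-1}P_{\sigma/\sigma\setminus v}=P_{(\sigma\setminus v)/T}^{-1}$.
Thus, \eqref{eq:boundary} becomes
\[
\partial b_{T,\tau}\equiv\sum_{v\in\tau}[\tau:\tau\setminus v]\,
b_{T,\tau\setminus v}\pmod{\F_{p-1}} .
\]
The last assertion follows from the universal coefficient theorem, by induction
on $p$.
\end{proof}

\begin{remark}
\label{rem:strong}
For admissible $\chi$, a spherical set $\sigma$ is dead exactly when $\chi$ kills
the centre of $A_\sigma$. In place of $L_T$, the paper \cite{EM} uses the poset
of spherical sets $\sigma\supset T$ that are not dead. The part of $L_T$
contained in such a $\sigma$ is a cone, with apex any vertex of
$\sigma\setminus d(\sigma)$. By Quillen's fibre lemma, that poset is homotopy
equivalent to $L_T$.
\end{remark}

\section{Roots and the Tits cone}
\label{sect:roots}

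Let $\mathcal{E}$ be the real vector space with basis $\{\alpha_s\}_{s\in\V}$.
Endow it with the symmetric form
\[
(\alpha_s,\alpha_s)=2,\qquad
(\alpha_s,\alpha_t)=-\kappa_{st},\qquad \kappa_{st}=2\cos(\pi/m_{st}),
\]
where $m_{st}=\infty$ if $s\ne t$ are not adjacent. Note that
$\kappa_{st}\in\{0,1\}\cup[\sqrt2,2]$, and that $\sqrt3\le\kappa_{st}<2$ on long
edges. The group $W$ acts by $s(x)=x-(x,\alpha_s)\alpha_s$. We write $s_\gamma$
for the reflection in a root $\gamma$.

Let $\U$ be the set of linear forms $\xi_0\circ w$, where $w\in W$ and
$\xi_0(\alpha_s)>0$ for all $s$. This is the union of the open chambers of the
Tits cone. A form $\xi\in\U$ is negative on only finitely many positive roots.

\subsection{Three obstructions}

Set $c=(3-\sqrt3)/6$, so that $c(1-c)=1/6$ and $1/6<c<1/4$. The first two parts
of the next lemma are standard; the second is the basic property of the imaginary
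cone, cf.~\cite[Chapter 5]{Kac}.

\begin{lemma}
\label{lem:three}
Let $\xi\in\U$.
\begin{enumerate}
\item\label{o1} If $\xi$ is negative on the positive roots $\gamma$ and
$\gamma'$, then $(\gamma,\gamma')>-2$.
\item\label{o2} Let $x$ be a non-negative combination of simple roots, with
$(x,\alpha_s)\le0$ for all $s$ in its support. Then $\xi(x)\ge0$.
\item\label{o3} Let $\theta,\gamma,\gamma'$ be positive roots with
$(\gamma,\gamma')=0$, $(\theta,\gamma)=-\kappa$ and $(\theta,\gamma')=-\kappa'$,
where $\kappa,\kappa'\ge\sqrt3$. Then $\xi$ cannot be negative on both $\theta$
and $\theta+c(\kappa\gamma+\kappa'\gamma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{o1}) Suppose $k=-(\gamma,\gamma')\ge2$. If $p>q\ge0$, then $s_{\gamma'}$
takes $p\gamma+q\gamma'$ to $p\gamma+(kp-q)\gamma'$, and $kp-q>p$. Starting from
$\gamma$ and applying the two reflections alternately, we obtain infinitely many
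positive roots on which $\xi$ is negative.

(\ref{o2}) The inequality $(x,\alpha_s)\le0$ holds for all $s\in\V$. If
$\ell(ws)>\ell(w)$, then $w\alpha_s$ is a positive root, and
$wsx=wx-(x,\alpha_s)w\alpha_s$. By induction, every $wx$ is a non-negative
combination of simple roots.

(\ref{o3}) Put $\delta=\kappa\gamma+\kappa'\gamma'$ and
$D=\kappa^2+\kappa'^2\ge6$. The element $g=s_\theta s_\gamma s_{\gamma'}$
satisfies
\[
g(\theta+q\delta)=\big(D(1-q)-1\big)\theta+(1-q)\delta .
\]
For $0\le q\le c$, the right side equals $\lambda(\theta+q'\delta)$, where
\[
\lambda\ge 6(1-c)-1>1,\qquad
0<q'=\frac{1}{D-1/(1-q)}\le\frac1{6-6c}=c .
\]
Hence the roots $g^i\theta$, $i\ge0$, are distinct, and all lie in the cone
spanned by $\theta$ and $\theta+c\delta$. The form $\xi$ cannot be negative on
all of them.
\end{proof}

\subsection{An exclusion principle}

\begin{definition}
\label{def:steep}
A form $\xi\in\U$ is \emph{steep} along a long edge $e$ if the endpoints of $e$
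can be named $a,b$ in such a way that $\xi$ is negative on both $\alpha_a$ and
$\beta=\alpha_a+2c\kappa\alpha_b$, where $\kappa=\kappa_{ab}$.
\end{definition}

\begin{prop}
\label{prop:exclusion}
Suppose $\xi\in\U$ is steep along two distinct long edges $e$ and $e'$. Then $e$
and $e'$ are disjoint, and $m_{st}=2$ for all $s\in e$ and $t\in e'$.
\end{prop}

\begin{proof}
Keep the notation of Definition \ref{def:steep}, and put
\[
\gamma=a(\alpha_b)=\alpha_b+\kappa\alpha_a,\qquad
\mu=\alpha_b+c\kappa\alpha_a,\qquad r=\tfrac12(1+\sqrt3).
\]
Since $2c(1-c)\kappa^2\ge1$, the vector $a(\mu)=\alpha_b+(1-c)\kappa\alpha_a$ is
a non-negative combination of $\beta$ and $\alpha_a$. So is $\gamma$. Therefore,
\begin{equation}
\label{eq:negative}
\xi<0\ \text{ on }\ \alpha_a,\ \beta,\ \gamma,\qquad\text{and}\qquad
\xi\circ a<0\ \text{ on }\ \alpha_b,\ \mu .
\end{equation}
We also record the inequalities
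\begin{equation}
\label{eq:products}
\begin{aligned}
(\beta,\alpha_b)&=(4c-1)\kappa<0,&\qquad
(\beta,\alpha_a)&=2-2c\kappa^2\le\sqrt3-1=1/r,\\
(\mu,\alpha_a)&=(2c-1)\kappa<0,&
(\mu,\alpha_b)&=2-c\kappa^2\le r .
\end{aligned}
\end{equation}
Primed symbols will refer to $e'$.

Suppose first that the edges meet. If $b=b'$, then
$(\gamma,\gamma')\le2-\kappa^2-\kappa'^2\le-4$. If $a=b'$, then
$(\gamma,\alpha_{a'})\le-\kappa\kappa'\le-3$, and the case $a'=b$ is symmetric.
Each of these contradicts Lemma \ref{lem:three}(\ref{o1}). Thus $a=a'$, and there
are two cases.

\emph{Case 1: $a=a'$ and $\kappa_{bb'}=0$.} The form $\xi$ is negative on
$\alpha_a$ and on
\[
\tfrac12(\beta+\beta')=\alpha_a+c(\kappa\alpha_b+\kappa'\alpha_{b'}).
\]
This contradicts Lemma \ref{lem:three}(\ref{o3}).

\emph{Case 2: $a=a'$ and $\kappa_{bb'}\ge1$.} The form $\xi\circ a$ is negative
on $x=\mu+\mu'$. We have $(x,\alpha_a)<0$, and
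\[
(x,\alpha_b)=2-\kappa_{bb'}-c\kappa(\kappa+\kappa')\le1-6c<0.
\]
Likewise $(x,\alpha_{b'})<0$. This contradicts Lemma \ref{lem:three}(\ref{o2}).

Hence $e$ and $e'$ are disjoint. By Lemma \ref{lem:three}(\ref{o1}),
\[
-(\gamma,\gamma')=\kappa_{bb'}+\kappa\,\kappa_{ab'}+\kappa'\kappa_{ba'}
+\kappa\kappa'\kappa_{aa'}<2 .
\]
A non-zero summand is at least $1$, and the last one would be at least $3$. So
$\kappa_{aa'}=0$, and at most one of $\kappa_{bb'},\kappa_{ab'},\kappa_{ba'}$ is
non-zero. Up to symmetry, three cases remain to be excluded.

\emph{Case 3: $\kappa_{ab'}\ge1$.} The reflection $a'$ fixes $\beta$, so
$\xi\circ a'$ is negative on $x=r\beta+\mu'$. By \eqref{eq:products}, the
products $(x,\alpha_b)$ and $(x,\alpha_{a'})$ are negative, while
\[
(x,\alpha_a)\le1-\kappa_{ab'}\le0,\qquad
(x,\alpha_{b'})\le r-r\kappa_{ab'}\le0 .
\]
This contradicts Lemma \ref{lem:three}(\ref{o2}).

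\emph{Case 4: $\kappa_{bb'}\ge\sqrt2$.} Now $a'$ fixes $\alpha_a,\alpha_b$, and
$a$ fixes $\alpha_{a'},\alpha_{b'}$. By \eqref{eq:negative}, the form
$\xi\circ aa'$ is negative on $\alpha_b$, $\alpha_{b'}$ and $x=\mu+\mu'$. The
products $(x,\alpha_a)$ and $(x,\alpha_{a'})$ are negative, and both
$(x,\alpha_b)$ and $(x,\alpha_{b'})$ are at most $r-\sqrt2<0$. Again, this
contradicts Lemma \ref{lem:three}(\ref{o2}).

\emph{Case 5: $\kappa_{bb'}=1$.} Here $\theta=\alpha_b+\alpha_{b'}$ is a root,
with $(\theta,\alpha_a)=-\kappa$ and $(\theta,\alpha_{a'})=-\kappa'$. As in Case
4, the form $\xi\circ aa'$ is negative on $\theta$ and on
\[
\mu+\mu'=\theta+c(\kappa\alpha_a+\kappa'\alpha_{a'}).
\]
This contradicts Lemma \ref{lem:three}(\ref{o3}).
\end{proof}

\section{The Coxeter group ring}
\label{sect:ideal}

In this section we prove Theorem \ref{thm:ideal}. The argument follows the
pattern of the diamond lemma \cite{Be}. We order $W$ by a real height function,
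for which Proposition \ref{prop:exclusion} leaves only commuting ambiguities.

\subsection{Heights}

Let $\nu(w)$ be the sum of the positive roots that $w^{-1}$ makes negative. Then
$\nu(s)=\alpha_s$ and $\nu(wu)=\nu(w)+w\nu(u)$, and $\nu(u)\ne0$ for $u\ne1$.
Choose a form $\xi_0$ that is positive on the simple roots, and non-zero on the
countably many vectors $w\nu(u)$ with $u\ne1$. Put $h(w)=\xi_0(\nu(w))$ and
$\xi_w=\xi_0\circ w\in\U$, so that
\begin{equation}
\label{eq:height}
h(wu)-h(w)=\xi_w(\nu(u)).
\end{equation}
The function $h$ is injective, with minimum $h(1)=0$. Roots satisfy
$(\gamma,\gamma)=2$, so they are bounded away from the origin. Hence
$h\ge\varepsilon\ell$ for some $\varepsilon>0$, and the sublevel sets of $h$ are
finite.

Let $e=\{a,b\}$ be a long edge, labelled $2m$, and let $Z_e=\langle ab\rangle$, a
cyclic group of order $2m$. Call $w$ \emph{$e$-low} if it is among the $m-1$
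elements of least height in $wZ_e$, and \emph{$e$-high} otherwise.

\begin{lemma}
\label{lem:high}
The $e$-low elements of a coset $wZ_e$ are consecutive in its cyclic order. If
$w$ is $e$-high, then $\xi_w$ is steep along $e$.
\end{lemma}

\begin{proof}
Put $\kappa=\kappa_{ab}$ and $\rho=(\alpha_a+\alpha_b)/(2-\kappa)$. For
$u\in W_e$ we have $\nu(u)=\rho-u\rho$, since both sides are cocycles that agree
on $a$ and $b$. The points $(ab)^i\rho$ are the successive vertices of a regular
$2m$-gon. By \eqref{eq:height}, the height on $wZ_e$ is an affine function of
these points. Its sublevel sets are therefore arcs, which proves the first claim.

Let $w$ be $e$-high. The elements of $wZ_e$ below $w$ form an arc adjacent to
$w$, with at least $m-1$ elements. After exchanging $a$ and $b$ if necessary, we
get $h(w(ab)^{m-1})<h(w)$. As $(ab)^m$ acts by $-1$ on the plane of $e$,
\[
\nu\big((ab)^{m-1}\big)=\rho+ba\rho=2\rho-\alpha_a-(1+\kappa)\alpha_b
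=\frac{\kappa}{2-\kappa}\big(\alpha_a+(\kappa-1)\alpha_b\big).
\]
Thus $\xi_w(\alpha_a)+(\kappa-1)\xi_w(\alpha_b)<0$. If
$\xi_w(\alpha_b)<\xi_w(\alpha_a)$, this inequality survives the exchange of $a$
and $b$, because $\kappa-1<1$. So we may assume
$\xi_w(\alpha_a)\le\xi_w(\alpha_b)$, and then $\xi_w(\alpha_a)<0$. Finally,
$2c\kappa=\kappa-\kappa/\sqrt3\le\kappa-1$. Hence $\beta$ lies on the segment
from $\alpha_a$ to $\alpha_a+(\kappa-1)\alpha_b$, and $\xi_w(\beta)<0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ideal}}

The quotient $\Z Z_e/(N_e)$ is isomorphic to $\Z[g]/(1+g+\cdots+g^{m-1})$, and
any $m-1$ consecutive powers of $g$ form a basis for it. By Lemma
\ref{lem:high}, the $e$-low elements form a basis of $\Z W/\Z WN_e$. Let
$R_e\colon\Z W\to\Z W$ be the projection onto their span, with kernel $\Z WN_e$.
If $w$ is $e$-low, then $R_ew=w$. If $w$ is $e$-high, then $R_ew$ is a
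combination of elements of $wZ_e$ of smaller height.

We define $F(w)$ by induction on $h(w)$, in such a way that
\begin{equation}
\label{eq:F}
F(w)=F(R_ew)\quad\text{for every long edge } e .
\end{equation}
If $w$ is low for every long edge, put $F(w)=1$. This applies to $w=1$.
Otherwise, choose an edge $e$ for which $w$ is high, and put $F(w)=F(R_ew)$.

To verify \eqref{eq:F}, suppose $w$ is also high for an edge $e'\ne e$. By Lemma
\ref{lem:high} and Proposition \ref{prop:exclusion}, the planes of $e$ and $e'$
are orthogonal, and $Z_e$ commutes with $Z_{e'}$. Write $R_ew=wx$ and
$R_{e'}w=wx'$, with $x\in\Z Z_e$ and $x'\in\Z Z_{e'}$. For $u\in Z_e$ and
$u'\in Z_{e'}$, the vector $\nu(u')$ is fixed by $u$, so \eqref{eq:height} gives
\[
h(wuu')-h(wu)=h(wu')-h(w).
\]
The cosets $wZ_{e'}$ and $wuZ_{e'}$ are thus ordered in the same way, and
$R_{e'}(wu)=wux'$. When $u$ lies in the support of $x$, the element $wu$ is below
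$w$, and so it satisfies \eqref{eq:F}. It follows that $F(wx)=F(wxx')$. By
symmetry, $F(wx')=F(wx'x)$. Since $xx'=x'x$, we conclude that
$F(R_ew)=F(R_{e'}w)$.

This completes the induction. Now $F=F\circ R_e$ for each $e$, so $F$ vanishes on
each $\Z WN_e$, and hence on $I$. \qed

\begin{remark}
In characteristic $2$, there is a shorter proof that $I$ is a proper ideal. Choose
$\zeta_{st}\in\overline{\mathbb{F}}_2^{\,*}$ whose order is the odd part of
$m_{st}$, taking $\zeta_{st}=1$ if $m_{st}=\infty$. Consider the Clifford algebra
with relations $x_s^2=1$ and $x_sx_t+x_tx_s=\zeta_{st}+\zeta_{st}^{-1}$. The
element $g=x_sx_t$ satisfies $(g-\zeta_{st})(g-\zeta_{st}^{-1})=0$, so
$s\mapsto x_s$ is a representation of $W$. On a long edge labelled $2m$, either
$\zeta_{st}\neq1$ and $\zeta_{st}^m=1$, or $g^2=1$ and $4\mid m$. In both cases,
$N_e$ maps to zero. This suffices for Corollary \ref{cor:main}(\ref{c1}), but it
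cannot detect odd torsion in the homology of the links.
\end{remark}

\section{Homological invariants}
\label{sect:homological}

\subsection{A test vector}

Let $\chi$ be admissible, and let $\kk$ be a field that is a quotient of $R$.

\begin{lemma}
\label{lem:vector}
For each dead set $T$, there is a $\kk$-vector space $M$ with a compatible left
$\Lambda$-module structure, and a vector $0\ne z\in M$, such that
$P_{\sigma/T}\,z=0$ for every spherical set $\sigma\supset T$ with
$d(\sigma)\ne T$.
\end{lemma}

\begin{proof}
Let $\V_0$ and $\V_1$ be the sets of dead and living vertices, let $W_0$ and
$W_1$ be the corresponding Coxeter groups, and put $T_0=T\cap\V_0$. Edges between
$\V_0$ and $\V_1$ have even labels, so there is a natural map
$A\to W_0\times W_1$.

Let $y$ be the base coset in $M_0=\kk[W_0/W_{\V_0\setminus T_0}]$, and put
$z_0=P_{T_0}y$. Since $W_{T_0}\cap W_{\V_0\setminus T_0}=1$, we have $z_0\ne0$.
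Let $M_1=\kk\otimes(\Z W_1/I)$, where $I$ is the ideal of Theorem
\ref{thm:ideal} for $W_1$. By that theorem, the class $z_1$ of $1$ in $M_1$ is
non-zero.

Let $M$ be the space of formal sums $\sum_{r\in\R}x_rt^r$, with
$x_r\in M_0\otimes_\kk M_1$, having finitely many non-zero terms below any given
exponent. The rule $g\cdot xt^r=(gx)t^{r+\chi(g)}$ makes $M$ a $\Lambda$-module.
Put $z=z_0\otimes z_1$.

Now let $\sigma$ be as in the statement. Recall that its dead edges are
irreducible components of $\sigma$. Hence $\sigma$ contains either a dead vertex
$v\notin T$, or a dead edge $e$ disjoint from $T$. By \eqref{eq:mult}, it is
enough to show that $P_{T\cup v/T}$, respectively $P_{T\cup e/T}$, kills $z$.

In the first case, $P_{T\cup v/T}=P_{T_0\cup v/T_0}$. This element acts only on
$M_0$, and
\[
P_{T_0\cup v/T_0}\,z_0=P_{T_0\cup v}\,y=P_{T_0\cup v/v}\,(1-v)y=0 .
\]
In the second case, $P_{T\cup e/T}=P_e$. Write $e=\{u,v\}$, with label $2m$, and
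let $N(g)=1+g+\cdots+g^{m-1}$. Since $\chi(uv)=0$, the elements $N(uv)$ and
$N(vu)$ act only on $M_1$, and both kill $z_1$. By \eqref{eq:edge},
\[
P_e\,z=(1-u)\big(N(vu)-vN(uv)\big)z=0 . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

If the $n$-link condition holds, Proposition \ref{prop:layers} gives
$H_i(\widehat C_\bullet)=0$ for $i\le n$. Hence $\chi\in\Sigma^n(A,R)$, by
\eqref{eq:sikorav}.

For the converse, we may take $n$ to be the least degree in which the link
condition fails, since the invariants decrease with $n$. Note that $n\ge1$,
because $\chi\ne0$. There is then a dead set $T$, say with $\abs{T}=p$, such that
$\widetilde H_j(L_T,R)\ne0$ for $j=n-p-1$. This module is finitely generated, so
it maps onto some field $\kk$ that is a quotient of $R$. Thus, we can find a
reduced $j$-cycle $\zeta=\sum\zeta_\tau\tau$ of $L_T$ over $R$, and a reduced
$j$-cocycle $\varphi$ with values in $\kk$, such that $\varphi(\zeta)\ne0$.

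Take $M$ and $z$ from Lemma \ref{lem:vector}. Define a $\Lambda$-linear map
$f\colon\widehat C_n\to M$ by
\[
f(b_{T,\tau})=\varphi(\tau)z,\qquad f(b_{T',\tau})=0\ \text{ for } T'\ne T .
\]
Then $f$ vanishes on $\F_{p-1}$, and
$f(c_{T\cup\tau})=\varphi(\tau)P_{T\cup\tau/T}\,z$.

We claim that $f(\partial c_\sigma)=0$ whenever $\abs{\sigma}=n+1$. If
$d(\sigma)=T$, this follows from Proposition \ref{prop:layers}, since $\varphi$
is a cocycle. If $d(\sigma)\ne T$, only the faces $\sigma\setminus v$ with core
$T$ contribute. Each of them contributes a scalar multiple of
\[
P_{\sigma/\sigma\setminus v}\,P_{(\sigma\setminus v)/T}\,z=P_{\sigma/T}\,z=0 .
\]

Next, consider the chain $x=\sum\zeta_\tau b_{T,\tau}$. By Proposition
\ref{prop:layers}, its boundary is an $(n-1)$-cycle of $\F_{p-1}$. The
$(n-1)$-link condition holds, so the same proposition yields a chain
$x'\in\F_{p-1}$ with $\partial x'=\partial x$. Then $x-x'$ is a cycle, and
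$f(x-x')=\varphi(\zeta)z\ne0$. As $f$ vanishes on boundaries,
$H_n(\widehat C_\bullet)\ne0$. By \eqref{eq:sikorav},
$\chi\notin\Sigma^n(A,R)$. \qed

\subsection{Consequences}

Corollary \ref{cor:main} follows, since in the absence of the label $4$ all
characters are admissible. For the assertion about kernels, note that $\chi$ and
$-\chi$ have the same dead sets and living links. For $n=2$, the cases
$\abs{T}=2,1,0$ of the link condition are the three conditions in the
homological $\Sigma^2$-conjecture of \cite{Es}.

\begin{example}
Take two disjoint, connected labelled graphs, and join them by any collection of
edges with even labels at least $6$. Let $\chi$ equal $1$ on the first graph and
$-1$ on the second. This character is admissible, and its living subgraph is
disconnected. Thus $\ker\chi$ is not finitely generated, however the joining
edges and their labels are arranged.
\end{example}

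Finite generation of $A'$ is recorded as an open question in \cite{Es}, even for
$2$-dimensional Artin groups. We can decide it when the label $4$ is absent. An
\emph{odd component} of $\G$ is a component of the graph with vertex set $\V$
formed by the edges with odd labels.

\begin{corollary}
Suppose no edge of $\G$ is labelled $4$. Then $A'$ is finitely generated if and
only if, for any two distinct odd components $O$ and $O'$, every vertex of $O$
has a neighbour in $O'$, and some edge between $O$ and $O'$ is labelled $2$.
\end{corollary}

\begin{proof}
The characters of $A$ are the functions on $\V$ that are constant on odd
components. By \cite{BNS} and Corollary \ref{cor:main}, the group $A'$ is
finitely generated exactly when every living subgraph is connected and dominant.
The stated conditions ensure this, as edges with odd label or label $2$ are never
dead. Conversely, dominance for the indicator function of $O'$ gives the first
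condition. Connectedness for the character equal to $1$ on $O$, to $-1$ on $O'$,
and to $0$ elsewhere, gives the second.
\end{proof}

\section{Finite presentability}
\label{sect:fp}

In the Morse theory of \cite{BB}, each vertex just below a half-space contributes
a copy of $\pi_1(L_\emptyset)$ to the fundamental group of that half-space. We
show that a dead edge imposes relations between these copies, and that the
relations can destroy a perfect group. In this section, $\pi$ is the alternating
group of degree $5$.

\subsection{Triples of homomorphisms}

\begin{lemma}
\label{lem:triple}
Let $\phi_0,\phi_1,\phi_2$ be homomorphisms from $\pi$ to a group $H$, such that
$\phi_0(a)\phi_1(a)\phi_2(a)=1$ for all $a\in\pi$. Then all three are trivial.
\end{lemma}

\begin{proof}
The map $a\mapsto\phi_0(a)\phi_1(a)=\phi_2(a)^{-1}$ reverses products. Writing
this out gives
\begin{equation}
\label{eq:swap}
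\phi_1(b)\phi_0(a)=\phi_0(b^{-1}ab)\,\phi_1(aba^{-1}).
\end{equation}
Put $H_i=\phi_i(\pi)$. By \eqref{eq:swap}, left multiplication by $\phi_1(b)$
takes the coset $\phi_0(a)H_1$ to $\phi_0(b^{-1}ab)H_1$. This is a left action of
$\pi$ on the set of such cosets, and the formula shows that it is also a right
action. It therefore factors through an abelian group, and so it is trivial.
Hence $\phi_0(a^{-1}b^{-1}ab)\in H_1$ for all $a,b$. As $\pi$ is perfect,
$H_0\subset H_1$. The hypothesis is invariant under cyclic permutation of the
indices, so $H_0=H_1=H_2$.

Suppose this group is non-trivial. Since $\pi$ is simple, each $\phi_i$ is an
isomorphism onto it. Taking $b=a$ in \eqref{eq:swap}, we see that the
automorphism $\phi_0^{-1}\phi_1$ sends each element into its own centralizer.
This automorphism is conjugation by a permutation of five letters. The
centralizer of a $3$-cycle in $\pi$ is the group it generates, so the permutation
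preserves every $3$-element subset, and is the identity. Thus $\phi_0=\phi_1$,
and likewise $\phi_1=\phi_2$. But then $a^3=1$ for all $a\in\pi$, which is false.
\end{proof}

\subsection{The graph}

Take a closed smooth manifold of dimension at least $3$ with fundamental group
$\pi$, for instance $\mathrm{SU}(3)/\pi$, and triangulate it. Fix two vertices
$x\ne y$, and use $y$ as base point. By general position, there are embedded
piecewise linear arcs $q_a$ from $y$ to $x$, indexed by $a\in\pi$, with $q_a$
homotopic to $a\cdot q_1$ relative to the endpoints. Subdivide so that all these
arcs are subcomplexes, and let $K$ be the barycentric subdivision of the result.
Then $K$ is a flag complex, each $q_a$ is a full subcomplex, and $x,y$ are not
adjacent.

For each $a\in\pi$, attach to $K$ a cone on $q_a$, with new apex $w_a$. The
resulting complex $L$ is flag, and it deformation retracts onto $K$. The edge
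path $(y,w_a,x)$ is homotopic to $q_a$.

Let $\G$ be the $1$-skeleton of $L$, with all labels $2$, together with one more
edge $\{x,y\}$, labelled $6$. Every clique of $\G$ is spherical, so $A=A_\G$ is
of FC type. Let $\chi(y)=-1$, and let $\chi=1$ on all other vertices. The only
dead edge is $\{x,y\}$, so $L_\emptyset=L$ and $\pi_1(L_\emptyset)=\pi$.

\subsection{Proof of Theorem \ref{thm:fp}}

Replace the generator $y$ by its inverse, keeping the same letter for it. Then
$\chi=1$ on all generators. The relations are the commutation relations given by
the edges of $L$, together with
\[
(xy^{-1})^3=(y^{-1}x)^3 .
\]
Let $X$ be the Cayley complex of this presentation. Its $2$-cells are squares and
$12$-gons. Call $\chi(g)$ the level of the vertex $g$, and let $X_r$ be the
largest subcomplex whose vertices have level at least $r$.

For a vertex $g$ of level $r$, define $\psi_g\colon L^{(1)}\to X_{r+1}$ by
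sending a vertex $s$ to $gs$, and an edge $(s,t)$ to the path $(gs,gst,gt)$. If
$\{s,t,u\}$ is a triangle of $L$, the image of its boundary is filled by three
squares with top vertex $gstu$, all lying in $X_{r+1}$. Hence $\psi_g$ extends
over the $2$-skeleton of $L$.

We claim that $\psi_g$ is trivial on $\pi_1(L)$. For $j=0,1,2$, put
$g_j=g(xy^{-1})^j$ and $\psi_j=\psi_{g_j}$. The path $\psi_j(y,w_a,x)$ runs from
$g_jy$ to $g_jx$, and spells the word $w_ay^{-1}xw_a^{-1}$. Since
$g_jx=g_{j+1}y$, these three paths can be concatenated. Up to backtracking, the
concatenation starts at $gy$ and spells $w_a(y^{-1}x)^3w_a^{-1}$. There are
homotopies, relative to the endpoints,
\[
w_a(y^{-1}x)^3w_a^{-1}\;\simeq\;w_a(xy^{-1})^3w_a^{-1}\;\simeq\;(xy^{-1})^3 .
\]
The first crosses the $12$-gon based at $gyw_a$, whose levels range from $r+1$ to
$r+3$. The second crosses squares in the same range of levels. Both take place in
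$X_{r+1}$, and the final path does not depend on $a$.

Put $d_j=\psi_j(y,w_1,x)$. We have shown that, in the fundamental groupoid of
$X_{r+1}$,
\[
\psi_0(a)\,d_0\,\psi_1(a)\,d_1\,\psi_2(a)\,d_2=d_0d_1d_2
\qquad\text{for all } a\in\pi .
\]
Lemma \ref{lem:triple} therefore applies to the homomorphisms $\psi_0$,
$d_0\psi_1d_0^{-1}$ and $(d_0d_1)\psi_2(d_0d_1)^{-1}$ from $\pi$ to
$\pi_1(X_{r+1},gy)$. This proves the claim.

The complex $X_r$ is built from $X_{r+1}$ in two steps. First, we add the
vertices $g$ of level $r$, along with the edges and squares rising from them.
This amounts to attaching a cone on the connected graph $L^{(1)}$ along each map
$\psi_g$. By the claim, neither the set of components nor their fundamental
groups change. Second, we add the $12$-gons whose lowest level is $r$. Since
$w_1$ commutes with $x$ and $y$, the boundary of such a cell is homotopic, across
squares already present, to the boundary of a $12$-gon one level higher. So it is
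already null-homotopic.

Consequently, each inclusion $X_{r+1}\subset X_r$ induces a bijection on
components and isomorphisms on their fundamental groups. The union of the $X_r$
is the simply connected complex $X$. It follows that $X_0$ is connected and
simply connected, whence $\chi\in\Sigma^2(A)$. Inverting the Artin generators
shows that $-\chi\in\Sigma^2(A)$ as well. By Renz's theorem \cite{Re},
$\ker\chi$ is finitely presented. \qed

\begin{thebibliography}{99}

\bibitem{Al} K. Almeida, \emph{The BNS-invariant for Artin groups of circuit rank
2}, J. Group Theory \textbf{21} (2018), 189--228.

\bibitem{AK} K. Almeida and D. H. Kochloukova, \emph{The $\Sigma^1$-invariant for
Artin groups of circuit rank 1}, Forum Math. \textbf{27} (2015), 2901--2925.

\bibitem{Be} G. M. Bergman, \emph{The diamond lemma for ring theory}, Adv. Math.
\textbf{29} (1978), 178--218.

\bibitem{BB} M. Bestvina and N. Brady, \emph{Morse theory and finiteness
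properties of groups}, Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{Bi} R. Bieri, \emph{Deficiency and the geometric invariants of a group},
with an appendix by P. Schweitzer, J. Pure Appl. Algebra \textbf{208} (2007),
951--959.

\bibitem{BNS} R. Bieri, W. D. Neumann and R. Strebel, \emph{A geometric invariant
of discrete groups}, Invent. Math. \textbf{90} (1987), 451--477.

\bibitem{BR} R. Bieri and B. Renz, \emph{Valuations on free resolutions and
higher geometric invariants of groups}, Comment. Math. Helv. \textbf{63} (1988),
464--497.

\bibitem{BCM} R. Blasco-Garc\'ia, J. I. Cogolludo-Agust\'in and
C. Mart\'inez-P\'erez, \emph{On the Sigma-invariants of even Artin groups of
FC-type}, J. Pure Appl. Algebra \textbf{226} (2022), no.~7.

\bibitem{CD} R. Charney and M. W. Davis, \emph{The $K(\pi,1)$-problem for
hyperplane complements associated to infinite reflection groups}, J. Amer. Math.
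Soc. \textbf{8} (1995), 597--627.

\bibitem{DL} M. W. Davis and I. J. Leary, \emph{The $\ell^2$-cohomology of Artin
groups}, J. London Math. Soc. \textbf{68} (2003), 493--510.

\bibitem{Es} M. Escart\'in-Ferrer, \emph{On the $\Sigma^1$ and
$\Sigma^2$-invariants of Artin groups}, arXiv:2501.08692.

\bibitem{EM} M. Escart\'in-Ferrer and C. Mart\'inez-P\'erez, \emph{On the
$\Sigma$-invariants of Artin groups satisfying the $K(\pi,1)$-conjecture},
J. London Math. Soc. \textbf{109} (2024), no.~1; arXiv:2309.03091.

\bibitem{Fi} S. P. Fisher, \emph{Improved algebraic fibrings}, Compos. Math.
\textbf{160} (2024), 2203--2227.

\bibitem{Hu} J. E. Humphreys, \emph{Reflection groups and Coxeter groups},
Cambridge University Press, 1990.

\bibitem{Kac} V. G. Kac, \emph{Infinite dimensional Lie algebras}, third edition,
Cambridge University Press, 1990.

\bibitem{Ko} D. H. Kochloukova, \emph{On the Bieri--Neumann--Strebel--Renz
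$\Sigma^1$-invariant of even Artin groups}, Pacific J. Math. \textbf{312} (2021),
149--169.

\bibitem{Mac} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group},
Math. Ann. \textbf{199} (1972), 161--174.

\bibitem{Me} J. Meier, \emph{Geometric invariants for Artin groups}, Proc. London
Math. Soc. \textbf{74} (1997), 151--173.

\bibitem{MMV1} J. Meier, H. Meinert and L. VanWyk, \emph{Higher generation
subgroup sets and the $\Sigma$-invariants of graph groups}, Comment. Math. Helv.
\textbf{73} (1998), 22--44.

\bibitem{MMV2} J. Meier, H. Meinert and L. VanWyk, \emph{On the
$\Sigma$-invariants of Artin groups}, Topology Appl. \textbf{110} (2001), 71--81.

\bibitem{OAI} OpenAI, \emph{Harmonic heights and the Artin $K(\pi,1)$
conjecture}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PS} S. Papadima and A. I. Suciu, \emph{Algebraic invariants for
Bestvina--Brady groups}, J. London Math. Soc. \textbf{76} (2007), 273--292.

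\bibitem{Re} B. Renz, \emph{Geometrische Invarianten und
Endlichkeitseigenschaften von Gruppen}, Dissertation, Universit\"at Frankfurt,
1988.

\bibitem{Sa} M. Salvetti, \emph{The homotopy type of Artin groups}, Math. Res.
Lett. \textbf{1} (1994), 565--577.

\end{thebibliography}

\end{document}
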